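\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mcg}{\operatorname{MCG}}
\newcommand{\tmcg}{\widetilde{\operatorname{MCG}}}

\title[The Burnside problem for big mapping class groups]{The Burnside problem for mapping class groups of finite genus surfaces with countably many ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
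We prove that every finitely generated torsion subgroup of the mapping class group of a finite genus surface with countably many ends is finite. For the flute surface we prove more: an infinite finitely generated subgroup has an element of infinite order of word length at most four. Both results come from a Milnor--Wood inequality for periodic mapping classes. We derive it from symplectic rigidity by placing almost all of the area of the surface at its ends.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Domat and Plummer \cite{DP} showed that the pure mapping class group of an infinite type surface has no first integral cohomology in genus one. In genus zero they found uncountably many classes that no forgetful map to a finite type surface accounts for. Their key example is the flute, the plane minus an infinite closed discrete set.

The flute is also where forgetful maps stop answering a basic question about subgroups. The \emph{Burnside problem} for a group asks whether its finitely generated torsion subgroups are finite. Finite type mapping class groups are virtually torsion-free, so for them the answer is yes. For the Loch Ness monster it is no, because every countable group occurs \cite{All06,APV}. In finite genus, big mapping class groups fail the Tits alternative \cite{LL,All21}, and the full mapping class group of the flute has no useful forgetful map, since only one end has a finite orbit. The classical problem for homeomorphism groups has a similar shape. Guelman and Liousse \cite{GL} settled it for compact orientable surfaces other than the sphere and the torus, and \cite{Con,HKR} treat the sphere under extra hypotheses such as bounded exponent.

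We solve the Burnside problem for all surfaces of finite genus with countably many ends.

\begin{theorem}\label{finitegenus}
Let $S$ be an infinite type surface of finite genus with countably many ends. Then every finitely generated torsion subgroup of $\mcg(S)$ is finite.

Moreover, $\mcg(S)$ has an infinite torsion subgroup if and only if $S$ has genus zero and at most two ends of maximal Cantor--Bendixson rank. Every infinite torsion subgroup has a subgroup of index at most two that embeds in $\QQ/\ZZ$.
\end{theorem}

The substance of the theorem is in genus zero with one or two ends of maximal rank. It comes from a statement about a single end, which holds in any genus. Call an end \textbf{scattered} if it is planar, is not isolated, and has a countable neighborhood in the space of ends. Write $\mcg(S,e)$ for the stabilizer of an end $e$.

\begin{theorem}\label{oneend}
Let $e$ be a scattered end of a surface $S$. On every torsion subgroup of $\mcg(S,e)$, the rotation number at $e$ is an injective homomorphism to $\QQ/\ZZ$.
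\end{theorem}

For the flute we obtain restrictions on the whole group. The group $\mcg(S,e)$ has a central extension by the full twist $z$ about $e$, and each lift of a periodic class has a translation number $\tau\in\QQ$; see Section~\ref{rotation}.

\begin{theorem}\label{flute}
Let $e$ be a scattered end of $S$ whose rank is a successor ordinal. For example, $S$ may be the flute, where $\mcg(S,e)=\mcg(S)$.
\begin{enumerate}
\item Let $f_1,\dots,f_m\in\mcg(S,e)$ be nontrivial periodic classes with product $1$. If their lifts with $0<\tau<1$ have product $z^k$, then $1\le k\le m-1$.
\item If $f,g\in\mcg(S,e)$ and $f$ is periodic, then $[f,g]$ is trivial or has infinite order.
\item If $f_1,\dots,f_m$ generate an infinite subgroup of $\mcg(S,e)$, then some $f_i$ or some $[f_i,f_j]$ has infinite order.
\end{enumerate}
\end{theorem}

Part (1) is the Milnor--Wood inequality familiar from circle homeomorphisms \cite{Woo}, but we do not use an action on a circle. The idea is to fill in the ends near $e$ and treat them as carrying area. A positive rotation then becomes a Hamiltonian flow, and its Hamiltonian changes by a large amount between two nested curves that have an end between them. An isotopy of $S$ never crosses an end, so its cost is negligible when nearly all of the area is at the ends. A trivial product of positive rotations would therefore give a positive loop of Legendrian curves in the space of $1$-jets of the circle. Colin, Ferrand and Pushkar \cite{CFP} and Chernov and Nemirovski \cite{CN} showed that such loops do not exist. For the flute, the area is the counting measure on the punctures. At an end of limit rank there is no such measure available, and we use the torsion hypothesis to construct a substitute.

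The use of positive loops to order groups of transformations goes back to Eliashberg and Polterovich \cite{EP}. Braids of finitely many disks of definite area have been studied by symplectic methods before, for instance by Morabito \cite{Mor}.

For surfaces with countably many ends, the Burnside problem now stands as follows.
\begin{itemize}
\item $S$ has finite genus: the answer is yes (Theorem~\ref{finitegenus}).
\item $S$ has infinite genus and a planar end with finite orbit: the answer is yes. This follows from Theorem~\ref{oneend} if the end is not isolated, and from Nielsen's action on the circle if it is (see \cite{Cal}).
\item Every end with finite orbit is accumulated by genus: the answer can be no \cite{All06,APV}.
\end{itemize}
For uncountable end spaces we have only a partial result, Corollary~\ref{closedset}. Remark~\ref{cantor} shows that the inequality in Theorem~\ref{flute} fails for the sphere minus a Cantor set.

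\begin{question*}
Does the mapping class group of the sphere or the torus minus a Cantor set contain an infinite finitely generated torsion group?
\end{question*}

Throughout, surfaces are connected, orientable, second countable and without boundary, and mapping classes preserve orientation. A torsion group is one whose elements all have finite order. No bound on the orders is assumed.

\section{Background}

\subsection{Ends and periodic mapping classes}

Let $S$ be a surface of infinite type with space of ends $E$. Adding the planar ends to $S$ gives a surface $\bar S$, in which they form a closed totally disconnected set. Homeomorphisms and isotopies of $S$ extend to $\bar S$. We fix a smooth structure on $\bar S$ and, as usual, regard $\mcg(S)$ as the group of diffeomorphisms of $S$ up to smooth isotopy. The extensions to $\bar S$ need not be smooth.

We use two standard facts about a closed totally disconnected subset of a surface. Curves and arcs can be moved off it. If it is compact, then it can be covered by the interiors of finitely many disjoint closed disks lying in any given neighborhood of it.

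Let $Y\subset E$ be the set of planar ends that have a countable neighborhood in $E$. This set is open, countable and invariant under $\mcg(S)$. Each of its points has a Cantor--Bendixson \textbf{rank}, which $\mcg(S)$ preserves, and has a neighborhood in which all other points have smaller rank.

\begin{theorem}[\cite{ACCL}]\label{nielsen}
Every finite subgroup of $\mcg(S)$ is realized by isometries of a hyperbolic metric on $S$. In particular, every periodic mapping class is represented by a diffeomorphism of the same order.
\end{theorem}

By Ker\'ekj\'art\'o's theorem (see \cite{CK}), a periodic orientation preserving homeomorphism of a surface is conjugate, near each fixed point, to a rotation of the same order.

\subsection{Rotation at a planar end}\label{rotation}

Let $e$ be a planar end. Choose an open disk about $e$ in $\bar S$, and identify the complement $C$ of $e$ in this disk with $(\RR/\ZZ)\times\RR$. We use coordinates $(\theta,y)$, with $e$ at $y=+\infty$.

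A \textbf{lift} of a diffeomorphism $f$ of $S$ fixing $e$ is a lift of the germ of $f$ at $e$ to the universal cover of $C$. An isotopy of $f$ carries its lifts along. Let $\tmcg(S,e)$ be the group of diffeomorphisms with a chosen lift, up to isotopy. It surjects onto $\mcg(S,e)$. The kernel is generated by the central element $z$, which is the identity map with the lift $\theta\mapsto\theta+1$.

If $r^n$ is the identity and $\tilde r$ is a lift of $r$, then $\tilde r^n$ is translation by an integer $k$. The \textbf{translation number} is $\tau(\tilde r)=k/n$, and its class in $\QQ/\ZZ$ is the \textbf{rotation number}. Near $e$, the map $r$ is conjugate to the rotation by $2\pi\tau(\tilde r)$. Hence $\tau(\tilde r)=0$ only if both $r$ and $\tilde r$ are the identity.

\subsection{Positive loops}

The space of $1$-jets of the circle is $T^*S^1\times\RR$, with coordinates $(q,p,u)$ and contact form $du-p\,dq$. A smooth path of Legendrian embeddings is \textbf{positive} if the contact form is everywhere positive on its velocity. The following is the only rigidity theorem that we need.

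\begin{theorem}[\cite{CFP,CN}]\label{noloop}
There is no positive loop of Legendrian embeddings of the circle in $T^*S^1\times\RR$ that passes through the zero section.
\end{theorem}

\section{One planar end}

\subsection{Weights on the ends}

Let $W\subset E$ be open. A \textbf{weight} on $W$ is a finitely additive real valued function on the compact open subsets of $W$. It may take negative values.

\begin{definition}
Let $e$ be a planar end. A subgroup $\Gamma\le\mcg(S,e)$ is \textbf{balanced} if there are
\begin{itemize}
\item a $\Gamma$-invariant open set $W\subset E\setminus\{e\}$ such that $W\cup\{e\}$ is a neighborhood of $e$ in $E$, and
\item a subset $Z\subset W$ accumulating at $e$,
\end{itemize}
with the following property. For every finite family of compact open subsets of $W$, some $\Gamma$-invariant weight is nonnegative on all members of the family and positive on those that meet $Z$.
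\end{definition}

Subgroups of balanced groups are balanced.

\begin{lemma}\label{balanced}
Let $e$ be a scattered end.
\begin{enumerate}
\item If the rank of $e$ is a successor ordinal, then $\mcg(S,e)$ is balanced.
\item Every torsion subgroup $\Gamma\le\mcg(S,e)$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $e$ has rank $\xi+1$. Let $W$ consist of the points of $Y$ of rank at most $\xi$, and $Z$ of those of rank $\xi$. Then $Z$ is closed and discrete in $W$ and accumulates at $e$. The weight $U\mapsto|U\cap Z|$ works for every family.

(2) Take $W=Z=Y\setminus\{e\}$. Let $V$ be the space of locally constant, compactly supported real functions on $W$. Let $V_\xi\subset V$ consist of those supported on points of rank less than $\xi$, and let $W_\xi\subset W$ be the set of points of rank $\xi$. Restriction to $W_\xi$ gives an exact sequence of $\Gamma$-modules
\[
0\longrightarrow V_\xi\longrightarrow V_{\xi+1}\longrightarrow\RR[W_\xi]\longrightarrow0 .
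\]
By Shapiro's lemma, $H_1(\Gamma;\RR[W_\xi])$ is a direct sum of groups $H_1(\Gamma_x;\RR)$, where $\Gamma_x$ is the stabilizer of a point. These vanish because $\Gamma_x$ is a torsion group. So the map of coinvariants $(V_\xi)_\Gamma\to(V_{\xi+1})_\Gamma$ is injective. For a limit ordinal $\xi$, the space $V_\xi$ is the union of the earlier ones, and coinvariants commute with direct limits. By transfinite induction, every map $(V_\xi)_\Gamma\to V_\Gamma$ is injective.

Let $v\in V$ be nonnegative and nonzero, and let $\xi$ be the largest rank in its support. Summation over $W_\xi$ is an invariant functional on $V_{\xi+1}$ that is positive on $v$. Thus $v$ is nonzero in $(V_{\xi+1})_\Gamma$, and hence in $V_\Gamma$.

Now take finitely many nonempty compact open subsets of $W$. We have shown that the convex hull in $V_\Gamma$ of their indicator functions misses $0$. So some linear functional on $V_\Gamma$ is positive on all of them. It defines the required weight.
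\end{proof}

\subsection{Loops of curves}

We need a version of Theorem~\ref{noloop} in which the area form is allowed to vary. Call a $1$-form $\lambda$ on $C$ \textbf{admissible} if $d\lambda$ is a positive multiple of $dy\wedge d\theta$ at every point and, near each of the two ends of $C$, we have $\lambda=(y+c)\,d\theta$ for some constant $c$. Admissible forms make up a convex set that is closed under adding multiples of $d\theta$.

A \textbf{loop} consists of embeddings $\ell_t\colon\RR/\ZZ\to C$ onto essential curves and admissible forms $\lambda_t$, for $t\in[0,1]$. They must be continuous and piecewise smooth in $t$, and the neighborhoods of the ends in the definition of admissibility must not depend on $t$. We also require that
\begin{itemize}
\item $\ell_1=\ell_0$ and $\lambda_1=\lambda_0$;
\item the period $\int_{\ell_t}\lambda_t$ is independent of $t$;
\item the closed path $t\mapsto\ell_t(0)$ is null-homotopic in $C$.
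\end{itemize}
Write $x$ for the parameter on the curve and a dot for $\partial_t$. A \textbf{Hamiltonian} for the loop is a family of functions $h_t$ on $\RR/\ZZ$ such that
\begin{equation}\label{ham}
\partial_xh_t=\dot\lambda_t(\partial_x\ell_t)+d\lambda_t(\dot\ell_t,\partial_x\ell_t).
\end{equation}
It should be piecewise smooth, and it may jump at finitely many times. Equation \eqref{ham} is solvable exactly when the period is constant. It says that the form
\[
\Lambda=\lambda_t(\partial_x\ell_t)\,dx+\bigl(\lambda_t(\dot\ell_t)+h_t\bigr)\,dt
\]
is closed. The \textbf{action} is the period of $\Lambda$ in the $t$ direction,
\[
\cA=\int_0^1\bigl(\lambda_t(\dot\ell_t(0))+h_t(0)\bigr)\,dt .
\]

\begin{lemma}\label{action}
Consider a loop with Hamiltonian $h_t$. Let $\omega_*$ be a positive area form with $d\lambda_t\ge\omega_*$ for all $t$. Put $\sigma_t=\lambda_t-\lambda_0$ and
\[
R=\int_0^1\max_C\left|\frac{\sigma_t\wedge\dot\sigma_t}{\omega_*}\right|dt .
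\]
Then
\[
\int_0^1\min h_t\,dt-R\ \le\ \cA\ \le\ \int_0^1\max h_t\,dt+R .
\]
\end{lemma}

\begin{proof}
The form $\sigma_t\wedge\dot\sigma_t$ vanishes near the ends of $C$, so $R$ is finite. None of the quantities in the statement changes if we reparametrize time and multiply $h_t$ by the derivative of the reparametrization. So we may assume that all of the data are smooth on $t\in\RR/\ZZ$.

First suppose that $\lambda_t=\lambda$ is constant. Both ends of $C$ have infinite area. Taking action-angle coordinates for a fibration of $C$ by circles, we identify $(C,d\lambda)$ with $(T^*S^1,dp\wedge dq)$ so that $\ell_0$ is the zero section. The form $\lambda-p\,dq$ is closed and $t\mapsto\ell_t(0)$ is null-homotopic. We may therefore replace $\lambda$ by $p\,dq$ without changing $h_t$ or $\cA$. The period of $\Lambda$ in the $x$ direction is then zero.

If $\cA<\int\min h_t\,dt$, choose a smooth periodic function $k(t)<\min h_t$ with integral $\cA$. Both periods of $\Lambda-k\,dt$ vanish, so it is the differential of a function $u(t,x)$ on the torus. The function $u(0,\cdot)$ is constant, and we take it to be zero. The maps $x\mapsto(\ell_t(x),u(t,x))$ form a loop of Legendrian embeddings through the zero section. The contact form takes the value $h_t-k(t)>0$ on its velocity, contradicting Theorem~\ref{noloop}. This proves the lower bound, and reversing time gives the upper bound.

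In general we apply Moser's method \cite{Mos}. For $s\in[0,1]$ let $\Omega=d(\lambda_0+s\sigma_t)$, an area form on $C$ with $\Omega\ge\omega_*$. Define a vector field $X=X_{s,t}$ on $C$ by $\iota_X\Omega=-\sigma_t$. Then
\[
\sigma_t(X)=0,\qquad\dot\sigma_t(X)=\frac{\sigma_t\wedge\dot\sigma_t}{\Omega}.
\]
Near the ends, $X$ is a constant multiple of $\partial_y$, so its flow exists. Define embeddings $\ell_t^s$ by $\ell^1_t=\ell_t$ and $\partial_s\ell^s_t=X\circ\ell^s_t$.

Regard $\lambda_0+s\sigma_t$ as a $1$-form on $[0,1]\times(\RR/\ZZ)\times C$. Its differential is $\Omega+ds\wedge\sigma_t+s\,dt\wedge\dot\sigma_t$. Let $\beta$ be its pullback under $(s,t,x)\mapsto(s,t,\ell_t^s(x))$. Contracting with $\partial_s+X$ gives
\[
\iota_{\partial_s}d\beta=-s\,\dot\sigma_t(X)\,dt .
\]
Define $h^s_t$ by $h^1_t=h_t$ and $\partial_sh^s_t=s\,\dot\sigma_t(X)\circ\ell^s_t$. The closed $2$-form $d(\beta+h^s_t\,dt)$ is annihilated by $\partial_s$, so it is independent of $s$. It vanishes on the slice $s=1$, and hence everywhere.

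It follows that $(\ell^0_t,\lambda_0)$ is a loop with Hamiltonian $h^0_t$ and the same action $\cA$. Since $\int\max|h^0_t-h_t|\,dt\le R$, the constant case finishes the proof.
\end{proof}

The feature of this lemma that matters is that $R$ does not grow when the same nonnegative $2$-form is added to every $d\lambda_t$.

\subsection{Products of positive rotations}

\begin{proposition}\label{positive}
Let $m\ge1$, and let $r_1,\dots,r_m$ be periodic diffeomorphisms of $S$ whose classes lie in a balanced subgroup of $\mcg(S,e)$. Let $\tilde r_i$ be lifts with $\tau_i=\tau(\tilde r_i)>0$. Then $\tilde r_m\cdots\tilde r_1\ne1$ in $\tmcg(S,e)$.
\end{proposition}

\begin{proof}
Suppose that an isotopy $F_t$ of $S$ goes from $r_m\cdots r_1$ to the identity and carries $\tilde r_m\cdots\tilde r_1$ to the identity lift. Let $W$ and $Z$ be as in the definition of a balanced group. Shrink $C$ so that all of the ends in $C$ belong to $W$. By a \emph{circle} we mean a smooth simple closed curve in $C\cap S$ that is essential in $C$. For disjoint circles, $\kappa<\kappa'$ means that $\kappa'$ is closer to $e$.

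\medskip
\emph{Step 1: Curves.} Choose parametrized circles $\delta<\gamma$ and a smooth arc $\alpha\subset S$ running from $\delta(0)$ to $\gamma(0)$ in the annulus between them. For $1\le i\le m+1$, let $\delta_i,\gamma_i,\alpha_i$ be their images under $r_{i-1}\cdots r_1$. We take $\delta$ so close to $e$ that these images, and the images under all of the $F_t$, lie in the part of $C$ where our lifts are defined.

Each $r_i$ is conjugate to a rotation near $e$. Lifting curves from the quotient gives $r_i$-invariant circles arbitrarily close to $e$. Choosing first $\delta$ and then $\gamma$ close enough to $e$, we find for each $i\le m$ four $r_i$-invariant circles with
\[
\kappa_i^0<\delta_i<\kappa_i^1<\kappa_i^2<\gamma_i<\kappa_i^3 .
\]
We arrange that a point of $Z$ lies between $\kappa_i^1$ and $\kappa_i^2$, and that $\langle r_i\rangle$ acts freely on the compact annulus $B_i\subset C$ bounded by $\kappa_i^0$ and $\kappa_i^3$. Both $\alpha_i$ and $\alpha_{i+1}$ lie in $B_i$. Let $Q\subset C\cap S$ be the compact set made up of all these circles and arcs together with the sets $F_t(\delta\cup\alpha\cup\gamma)$.

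\medskip
\emph{Step 2: Area.} Cover the ends in $\bigcup_iB_i$ by the interiors of finitely many disjoint smooth closed disks $D_j\subset C\setminus Q$. Each $D_j$ is either contained in $B_i$ or disjoint from it.

For each $i$, cover the ends in $B_i$ by the interiors of finitely many disjoint smooth closed disks $D_{ik}$ that are freely permuted by $\langle r_i\rangle$ and lie in the interiors of the $D_j$. To find them, choose disks in $B_i/\langle r_i\rangle$ that avoid the image of $B_i\setminus\bigcup_j\operatorname{int}D_j$, and lift.

We replace $r_i|_{B_i}$ by a diffeomorphism $\rho_i$ of $B_i$ of the same order, changing it only in the interiors of the $D_{ik}$. On each cycle of disks, choose smooth extensions from the boundary on all but one disk, and define the last one so that the composition around the cycle is the identity. The group $\langle\rho_i\rangle$ still acts freely.

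Choose a weight $w$, invariant under all of the $r_i$, that is nonnegative on the sets $E\cap D_j$ and $E\cap D_{ik}$ and positive on those that meet $Z$. Choose smooth $2$-forms as follows.
\begin{itemize}
\item $\mu\ge0$ is supported in the interiors of the $D_j$, with $\int_{D_j}\mu=w(E\cap D_j)$.
\item $\mu_i\ge0$ is $\rho_i$-invariant and supported in the interiors of the $D_{ik}$, with $\int_{D_{ik}}\mu_i=w(E\cap D_{ik})$.
\end{itemize}
Additivity of $w$ gives
\begin{equation}\label{mass}
\int_{D_j}\mu_i=\int_{D_j}\mu\qquad\text{whenever }D_j\subset B_i .
\end{equation}
The integral $w_i$ of $\mu$ over the annulus between $\kappa_i^1$ and $\kappa_i^2$ is positive.

Write $\mu=d\eta$, where $\eta$ is a constant multiple of $d\theta$ near each end of $C$. The form $\eta$ is closed near $Q$. Finally, choose admissible forms $\nu_i$ such that $d\nu_i$ is $\rho_i$-invariant on $B_i$, and put $\nu_{m+1}=\nu_1$.

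All of these choices are now fixed. We introduce a parameter $N>0$, and write $O(1)$ for quantities that are bounded independently of $N$.

\medskip
\emph{Step 3: Flows.} Put $\Omega_i=d\nu_i+N\mu$. By \eqref{mass} and Moser's theorem, there is a diffeomorphism $\psi$ of $B_i$, supported in the interiors of the $D_j$, with $\psi^*(d\nu_i+N\mu_i)=\Omega_i$. Then $\rho_i'=\psi^{-1}\rho_i\psi$ preserves $\Omega_i$ and agrees with $r_i$ on $\delta_i$, $\gamma_i$, $\alpha_i$ and the four circles $\kappa_i^l$.

Fiber the annulus $B_i/\langle\rho_i'\rangle$ by circles, with the images of the $\kappa_i^l$ among the fibers, and lift this fibration to $B_i$. Let $p_i$ be the function on $B_i$ that gives the $\Omega_i$-area between $\kappa_i^0$ and the fiber through a point. The vector field $X_i$ defined by $\iota_{X_i}\Omega_i=-dp_i$ turns every fiber once in the positive direction in unit time. Its flow commutes with $\rho_i'$, so on each fiber $\rho_i'$ is a map of this flow. Comparing translation numbers shows that the flow of $\tau_iX_i$ reaches $\rho_i'$ at time one. On the curves and the arc above, the lifted flow reaches $\tilde r_i$. We also have
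\begin{equation}\label{gap}
\min_{\gamma_i}p_i-\max_{\delta_i}p_i\ \ge\ p_i(\kappa_i^2)-p_i(\kappa_i^1)\ \ge\ Nw_i .
\end{equation}

\medskip
\emph{Step 4: Two loops.} We move the graph $\delta\cup\alpha\cup\gamma$ and an admissible form through $2m+1$ stages, in the order $(\mathrm R_1),(\mathrm C_1),\dots,(\mathrm R_m),(\mathrm C_m),(\mathrm I)$. We give each stage unit time.
\begin{itemize}
\item[$(\mathrm R_i)$] The form is $\nu_i+N\eta$. The graph moves by the flow of $\tau_iX_i$ from $\delta_i\cup\alpha_i\cup\gamma_i$ to $\delta_{i+1}\cup\alpha_{i+1}\cup\gamma_{i+1}$.
\item[$(\mathrm C_i)$] The graph is fixed. The form moves linearly from $\nu_i+N\eta$ to $\nu_{i+1}+N\eta$.
\item[$(\mathrm I)$] The form is $\nu_1+N\eta$. The graph returns to its starting position by the isotopy $F_t$.
\end{itemize}
Write the form at time $t$ as $\nu(t)+N\eta$.

Let $\ell_t$ be one of the two moving circles, the one starting at $\delta$ or the one starting at $\gamma$. Set
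\[
\lambda_t=\nu(t)+N\eta+c(t)\,d\theta ,
\]
where $c(0)=0$ and $c(t)$ is chosen to keep $\int_{\ell_t}\lambda_t$ constant. During $(\mathrm R_i)$ the flow is Hamiltonian, so $c$ is constant. During the other stages the curve stays in $Q$, where $\eta$ is closed. Hence $c$ depends on which circle we follow but not on $N$. It returns to $0$ at the end, because the curve and $\nu(t)$ return to their initial values. The path $t\mapsto\ell_t(0)$ lifts to a closed path in the universal cover of $C$, by Step 3 and our assumption on $F_t$. Thus $(\ell_t,\lambda_t)$ is a loop.

On $(\mathrm R_i)$ we take the Hamiltonian $h_t=-\tau_i\,p_i\circ\ell_t$. On the other stages equation \eqref{ham} does not involve $N$, because $\mu$ vanishes on $Q$, and we choose $h_t$ independent of $N$. Denote the Hamiltonians and actions of the two loops by $h^\delta_t,h^\gamma_t$ and $\cA_\delta,\cA_\gamma$.

The difference $\lambda_t-\lambda_0$ does not depend on $N$, and $d\lambda_t\ge d\nu(t)$. So in Lemma~\ref{action} we may take $\omega_*$ and $R$ independent of $N$. Since the flow of $X_i$ preserves $p_i$, that lemma and \eqref{gap} give
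\begin{equation}\label{large}
\cA_\delta-\cA_\gamma\ \ge\ \int\bigl(\min h_t^\delta-\max h_t^\gamma\bigr)\,dt-O(1)\ \ge\ N\sum_{i=1}^m\tau_iw_i-O(1).
\end{equation}

\medskip
\emph{Step 5: The actions nearly agree.} We now compute $\cA_\gamma-\cA_\delta$ directly, one stage at a time.

On $(\mathrm R_i)$, the term $c\,d\theta$ contributes a fixed constant times the integral of $d\theta$ along the path of $\ell_t(0)$. The homotopy class of this path is determined by $\tilde r_i$, so the contribution is $O(1)$. For the remaining terms put $\lambda=\nu_i+N\eta$, and let $\alpha(t)$ be the moving arc. Cartan's formula gives
\[
\frac{d}{dt}\int_{\alpha(t)}\lambda=\int_{\alpha(t)}d\bigl(\lambda(\tau_iX_i)-\tau_ip_i\bigr).
\]
The right side is the value of $\lambda(\dot\ell_t)+h_t$ at the endpoint on the outer circle minus its value at the endpoint on the inner circle. Hence $(\mathrm R_i)$ contributes
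\[
N\Bigl(\int_{\alpha_{i+1}}\eta-\int_{\alpha_i}\eta\Bigr)+O(1).
\]

On $(\mathrm C_i)$ the curves do not move, so the contribution is $O(1)$.

On $(\mathrm I)$, the only terms that depend on $N$ are the integrals of $N\eta$ along the paths of the two endpoints of the arc. The arc moves inside $Q$, where $\eta$ is closed. By Stokes' theorem this stage contributes
\[
N\Bigl(\int_{\alpha_1}\eta-\int_{\alpha_{m+1}}\eta\Bigr)+O(1).
\]

The terms of order $N$ telescope to zero, so $\cA_\gamma-\cA_\delta=O(1)$. Since every $\tau_iw_i$ is positive, this contradicts \eqref{large} for large $N$.
\end{proof}

\subsection{Proof of Theorems \ref{oneend} and \ref{flute}}

Let $\Gamma\le\mcg(S,e)$ be balanced, with preimage $\tilde\Gamma$ in $\tmcg(S,e)$. Proposition~\ref{positive}, with $m=1$ and $r_1$ the identity, shows that $z$ has infinite order.

Suppose $a\in\tilde\Gamma$ has periodic image in $\Gamma$. Then $a^n=z^k$ for some $n\ge1$, and $\tau(a)=k/n$ is well defined and invariant under conjugation. By Theorem~\ref{nielsen}, $a$ is represented by a lift of a periodic diffeomorphism, and $\tau(a)$ is the translation number of this lift. In particular, $\tau(a)=0$ only if $a=1$. By Proposition~\ref{positive}, a nonempty product of such elements is nontrivial if their translation numbers are all positive. Taking inverses, the same holds if they are all negative.

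\begin{lemma}\label{commute}
Let $\Gamma$ be balanced and let $a,b\in\tilde\Gamma$. If $a$ and $[a,b]$ have periodic images in $\Gamma$, then $[a,b]=1$.
\end{lemma}

\begin{proof}
Put $c=[a,b]=aba^{-1}b^{-1}$, and choose $n\ge1$ such that $a^n$ is central. Then $(a^{-1}c)^n=ba^{-n}b^{-1}=a^{-n}$. Expanding the left side gives
\[
(a^{n-1}ca^{1-n})\cdots(aca^{-1})\,c=1 .
\]
Every factor has translation number $\tau(c)$. Hence $\tau(c)=0$, and so $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneend}]
A torsion subgroup $\Gamma$ is balanced by Lemma~\ref{balanced}(2). So $\tilde\Gamma$ is abelian by Lemma~\ref{commute}. It follows that $\tau\colon\tilde\Gamma\to\QQ$ is a homomorphism. It is injective and sends $z$ to $1$, so it induces an embedding of $\Gamma$ in $\QQ/\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flute}]
The group $\mcg(S,e)$ is balanced by Lemma~\ref{balanced}(1).

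For (1), suppose first that $k\le0$. Multiplying one lift by $z^{-k}$ gives a trivial product in which all translation numbers are positive, which is impossible. Suppose next that $k\ge m$. Multiply every lift by $z^{-1}$ and then one of them by $z^{m-k}$. This gives a trivial product in which all translation numbers are negative, which is also impossible.

Part (2) follows from Lemma~\ref{commute}. For (3), if all $f_i$ and all $[f_i,f_j]$ are periodic, then the $f_i$ commute by (2). They therefore generate a finite group.
\end{proof}

\section{Finite genus}

Now let $S$ have finite genus, so that $\bar S$ is closed and $S=\bar S\setminus E$.

\begin{proof}[Proof of Theorem \ref{finitegenus}]
The space $E$ is compact and countably infinite. So the set $M$ of ends of maximal rank is finite and nonempty, and its points are scattered. Let $G\le\mcg(S)$ be a torsion group, and let $G_0$ be the finite index subgroup that fixes $M$ pointwise. By Theorem~\ref{oneend}, $G_0$ embeds in $\QQ/\ZZ$. If $G$ is finitely generated then so is $G_0$, and both are finite.

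By Theorem~\ref{nielsen}, each element of $G_0$ is represented by a homeomorphism of $\bar S$ of the same order that fixes $M$ pointwise. If the genus $g$ is positive, the Riemann--Hurwitz formula bounds this order by $4g+2$. If $g=0$ and $|M|\ge3$, the homeomorphism is the identity. A subgroup of $\QQ/\ZZ$ of bounded exponent is finite, so $G$ is finite in both cases. Thus an infinite $G$ requires $g=0$ and $|M|\le2$, and then $G_0$ has index at most two.

It remains to find an infinite torsion subgroup when $g=0$ and $|M|\le2$. Identify $\bar S$ with the Riemann sphere so that $M\subset\{0,\infty\}$ and $E\setminus M\subset\CC^*$. Let $E'$ be the preimage of $E$ under the squaring map. It has the same maximal rank as $E$, attained exactly on $M$. By the classifications of countable compact spaces \cite{MS} and of surfaces \cite{Ric}, there is an orientation preserving homeomorphism $\phi$ of the sphere that fixes $0$ and $\infty$ and takes $E$ to $E'$.

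The map $P(x)=\phi(x)^2$ satisfies $P^{-1}(E)=E$ and restricts to a double cover of $\CC^*$ by itself. The deck groups of its iterates form an increasing sequence of cyclic groups of orders $2,4,8,\dots$. Their union preserves $E$ and acts freely on $E\setminus M$. It therefore embeds in $\mcg(S)$ as an infinite torsion subgroup.
\end{proof}

Forgetful maps carry the theorem over to some subgroups when there are uncountably many ends.

\begin{corollary}\label{closedset}
Let $S$ be any surface of finite genus. A finitely generated torsion subgroup of $\mcg(S)$ that preserves a countably infinite closed set of ends is finite.
\end{corollary}

\begin{proof}
Let $G$ be the subgroup and $E'$ the set of ends. Forgetting the other ends gives a homomorphism $G\to\mcg(\bar S\setminus E')$. A nontrivial element of $G$ is represented by a nontrivial periodic homeomorphism of $\bar S$. This has finitely many fixed points, so it moves a point of $E'$. The homomorphism is therefore injective, and Theorem~\ref{finitegenus} applies.
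\end{proof}

\begin{remark}\label{cantor}
Proposition~\ref{positive} needs its hypothesis on weights. Let $K\subset\RR/\ZZ$ be a Cantor set and let $S=((\RR/\ZZ)\times\RR)\setminus(K\times\ZZ)$. This is a sphere minus a Cantor set. Let $e$ be the end at $y=+\infty$.

For a clopen set $U\subset K$, let $s_U$ be the class of $(\theta,y)\mapsto(\theta,y+\chi(\theta))$, where $\chi$ is $1$ on $U$ and $0$ on $K\setminus U$. Then $s_{U\sqcup U'}=s_Us_{U'}$. Any partition of $K$ into nonempty clopen arcs is cyclically permuted by a periodic orientation preserving homeomorphism of the circle. So the corresponding classes $s_U$ agree modulo the normal subgroup of $\mcg(S,e)$ generated by periodic classes. Apply this to a partition $U_1,U_2,U_3$ and to the partition $U_1\cup U_2,U_3$. In the quotient we get $s_{U_1}=s_{U_2}=s_{U_3}=s_{U_1}s_{U_2}$, so all three are trivial. Hence the shift $s_K$ is a product of nontrivial periodic classes $f_1,\dots,f_m$.

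We finish with the twist and shift from an example of Bestvina (see \cite{Cal}). For $T(\theta,y)=(\theta+y,y)$, lifts satisfy $\tilde T\tilde s_K\tilde T^{-1}=z\tilde s_K$. Choose lifts $\tilde f_i$ of periodic representatives with $0<\tau<1$. Then
\[
(\tilde T^{-m}\tilde f_1\tilde T^{m})\cdots(\tilde T^{-m}\tilde f_m\tilde T^{m})\,(z\tilde f_m^{-1})\cdots(z\tilde f_1^{-1})=1,
\]
and each of the $2m$ factors has $0<\tau<1$. So the inequality in Theorem~\ref{flute}(1) fails at this end.
\end{remark}

\end{document}
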